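\documentclass[prd,aps,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\re}{{\rm e}}

\begin{document}

\title{Hagedorn Transition of $p$-adic Strings at Large Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-order behavior of the thermal pressure of the $p$-adic string, summed over all connected graphs in infinite volume, for every integer $p\ge2$, every dimension and every temperature. The growth rate, the power of the loop number and the constant prefactor are all derived with controlled errors. The smooth temperature dependence found at two loops turns into a sharp second order transition at $T_c=m_s/\pi\sqrt2$. This is the self-dual temperature of string theory, and it does not depend on $p$ or on the dimension. We obtain the crossover through $T_c$ in closed form and show that the transition comes from a Hagedorn growth of thermal levels. For odd $p$ we also prove that thermal duality fails at every order beyond the first, whatever self-dual temperature and weight are chosen.
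\end{abstract}

\maketitle

A hot gas of strings differs from a gas of particles in two well known ways. Its density of states grows exponentially, so that the canonical ensemble becomes singular at the Hagedorn temperature. Also, at genus one, the exchange of Matsubara and winding modes relates $T$ to $T_c^2/T$, where
\be
T_c=\frac{m_s}{\pi\sqrt2}\,,\qquad m_s^2=\frac1{2\alpha'}\,,
\label{Tc}
\ee
see \cite{polchinski,atick}. It is much harder to say what becomes of these features at high genus, because the amplitudes cannot be evaluated.

The $p$-adic string \cite{brekke,frampton} is a model in which this question can be posed precisely. Biswas, Cembranos and Kapusta \cite{bck1} computed its partition function for $p=3$ in four dimensions. At two loops they found a thermal duality about the temperature $m_s/\sqrt{2\pi\ln p}$, and a smooth passage between the cold and hot regimes. The duality was lost at three loops. They also observed that $N$-loop graphs contribute to $\ln Z$ as $(g_o^2T/m_s)^{N-1}$ at high temperature, as expected for open strings. In \cite{bck2} they summed the ring and necklace graphs, but left open the coefficient of this power in the sum of all graphs. In \cite{bck3} they found, by a small amplitude expansion and numerically, a periodic soliton that merges with the static lump at the temperature (\ref{Tc}). They did not compute its fluctuation factor.

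That solitons govern large orders is the idea of Bender and Wu and of Lipatov \cite{lipatov}. For local $\phi^4$ models the resulting growth rate was proved in \cite{rigorous}. At finite temperature, Dorey and Kurzepa \cite{dorey} showed semiclassically that the large orders of the anharmonic oscillator undergo a phase transition. Hampton, Lee and Lee \cite{hampton} recently observed such transitions numerically in quantum mechanics, and noted that the single-saddle asymptotics converge slowly near the critical temperature. An error function crossover is familiar in the related problem of thermal decay rates \cite{grabert}.

In this paper we obtain the complete leading asymptotics of the sum of all connected $p$-adic vacuum graphs, at all temperatures including the critical region. The semiclassical picture is not assumed; it follows from upper and lower bounds on the graph sum. We first state the result, then derive it, and finally discuss the Hagedorn transition and thermal duality.

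Let $p\ge2$ and $D\ge1$ be integers, and put $q=p+1$ and $d=D-1$. The Euclidean action on $X=S^1_\beta\times\mathbb{R}^d$, with $\beta=1/T$, is
\be
S_E=\frac1{g^2}\int_X\left(\frac12\,\phi\,\re^{-t\Delta}\phi-\frac{\phi^q}{q}\right),\qquad
t=\frac1{M^2}=\frac{\ln p}{2m_s^2}\,,\qquad g^2=\frac{p-1}{p^2}\,\frac{g_o^2}{m_s^D}\,.
\ee
The propagator is the heat kernel $C=\re^{t\Delta}$. The pressure is the formal series $\sum_n g^{2\ell}P_n(T)$, where
\be
P_n(T)=\frac1{n!\,q^n}\sum_G\int_{X^{n-1}}\prod_{(ij)\in G}C(x_i-x_j)\,dx_2\cdots dx_n\,,\qquad \ell=\frac{(p-1)n}2\,.
\label{Pn}
\ee
The sum runs over the connected pairings of the legs of $n$ vertices of valence $q$. These graphs have $\ell+1$ loops and $m=qn/2$ lines. If $p$ is even, $n$ is always taken to be even. We write
\be
\omega=2\pi T\,,\qquad y=\re^{-t\omega^2}=p^{-T^2/T_c^2}\,.
\ee

The relevant solution of the field equation $h=Ch^p$ is \cite{brekke,bck3}
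\be
h=f(\tau)\prod_{\mu=1}^d b(x_\mu)\,,\qquad b(x)=p^{\frac1{2(p-1)}}\,\re^{-(p-1)x^2/4pt}\,.
\ee
For $T\ge T_c$ we take $f=1$, and for $T=0$ we take $f=b$. For $0<T<T_c$, $f$ is the positive, even, $\beta$-periodic solution of $f=\re^{t\p_\tau^2}f^p$ that decreases on $(0,\beta/2)$. We show below that it exists and is unique. The action of $h$ is $A/g^2$, with
\be
A(T)=\frac{p-1}{2q}\int_Xh^q=E_0\int f^q\,d\tau\,,\qquad
E_0=\frac{p-1}{2q}\left(\frac{p^{p/(p-1)}}{M}\sqrt{\frac{4\pi}{p^2-1}}\right)^{d}.
\ee
Here $E_0/g^2$ is the mass of the $p$-adic D0-brane \cite{ghoshal}. Let $\nu_j$ be the eigenvalues of $\re^{t\p_\tau^2}f^{p-1}$, and define
\be
\cD(T)={\prod_{j,\;k\in\mathbb{N}_0^d}}^{\!\!\prime}\ \left(1-p^{1-|k|}\nu_j\right),\qquad
M_T^2=\frac{2pq}{p-1}\,\frac{\int f^{p-1}f'^2\,d\tau}{\int f^q\,d\tau}\,.
\label{det}
\ee
We have set $|k|=k_1+\dots+k_d$, and the prime means that only the positive factors are kept. For $T\ge T_c$ one has $\nu_j=y^{j^2}$ with $j\in\mathbb{Z}$. For $T=0$ one has $\nu_j=p^{-j}$ with $j\ge0$, and $M_0=M$.

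Our main result is that, as $n\to\infty$,
\be
\boxed{\;P_n(T)=\frac{\sqrt{p-1}}{2\pi}\left(\frac{M^2\ell}{2\pi}\right)^{d/2}
\frac{\Gamma(\ell)}{A^\ell\sqrt{\cD}}\;\cK\;\big[1+o(1)\big]\;}
\label{main}
\ee
where
\be
\cK=\begin{cases}
M_T\sqrt{\ell/2\pi}\,, & T\mbox{ fixed},\ 0\le T<T_c\,,\\[3pt]
T_c\sqrt\ell\,F(\theta)\,, & T^2=T_c^2\left(1+\dfrac{\theta}{\sqrt\ell\,\ln p}\right),\ \theta\mbox{ real and bounded}\,,\\[7pt]
T\,, & T\mbox{ fixed},\ T>T_c\,.
\end{cases}
\label{cases}
\ee
We call the middle case the critical window. In it, Eq.~(\ref{main}) is to be read with $A=E_0/T$ and $\cD=\cD(T_c)$, and
\be
F(\theta)=\int_0^\infty \re^{-\theta r-c_pr^2}dr=\sqrt{\frac{\pi}{4c_p}}\;\re^{\theta^2/4c_p}\,{\rm erfc}\!\left(\frac{\theta}{2\sqrt{c_p}}\right),\qquad
c_p=\frac{(p^2-1)^2}{8p\,(p^2+p+1)}\,.
\label{F}
\ee
For $T\ge T_c$ every quantity in these formulas is explicit. In the case treated in \cite{bck1}, namely $p=3$, $D=4$ and $g^2=4|\lambda|$, the term of order $\lambda^n$ in the pressure for $T>T_c$ is asymptotic to
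\be
\frac{T}{\pi\sqrt{2\cD}}\left(\frac{M^2n}{2\pi}\right)^{3/2}(n-1)!\left(\frac{2^{11/2}}{3^{9/2}\pi^{3/2}}\,|\lambda|M^3T\right)^n .
\ee

The derivation has four steps. We solve a classical variational problem and show that its solution is stable on a slowly growing torus. We then evaluate the sum of all graphs on that torus by Laplace's method, and finally compare it with the connected graphs in infinite volume.

For the first step, let $(\cdot,\cdot)$ be the $L^2$ product, and put $\langle\chi,\chi'\rangle=(\chi,C^{-1}\chi')$ and $\|\chi\|^2=\langle\chi,\chi\rangle$. Norms with a subscript are Lebesgue norms. With $a=\int h^q=\|h\|^2$, we claim that
\be
\int_X|\chi|^q\le\sigma\,\|\chi\|^q\,,\qquad \sigma=a^{1-q/2}\,,
\label{sharp}
\ee
with equality only for multiples of translates of $h$. By duality, the extremals are $\chi=Cu$, where $u$ maximizes
\be
J(u)=\frac{(u,Cu)}{\|u\|_{q/p}^2}\,.
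\ee
The supremum of $J$ is the norm of $C$ as a map from $L^{q/p}$ to $L^q$. Since the kernel is strictly positive, a maximizer has one sign. For a product $C=C_1\otimes C_2$, Minkowski's inequality gives
\be
\|Cu\|_q\le\|C_1\|\,\Big\|\|C_2u\|_{L^{q/p}(x_1)}\Big\|_{L^q(x_2)}
\le\|C_1\|\,\Big\|\|C_2u\|_{L^q(x_2)}\Big\|_{L^{q/p}(x_1)}\le\|C_1\|\,\|C_2\|\,\|u\|_{q/p}\,.
\ee
Because $q/p<q$, equality in the middle requires $C_2u$, and hence $u$, to be a product. So each direction can be treated separately.

On the line we use the sharp Young inequality \cite{young}. For exponents $r_i>1$ with $\sum_{i=1}^31/r_i=2$, the ratio $(u_1,u_2*u_3)/\prod\|u_i\|_{r_i}$ of nonnegative functions is maximal exactly when $u_i\propto\exp[-cr_ix^2/(r_i-1)]$ for a common $c>0$, up to compatible translations. Taking the exponents $(q/p,\,q/2,\,q/p)$ shows that the maximizers of $J$ are the multiples of translates of $b^p$. The operator $U\mapsto b^{-1}\re^{t\p^2}(b^pU)$ is a Gaussian conditional expectation with correlation $1/p$. Its eigenfunctions are therefore Hermite polynomials, and $\re^{t\p^2}b^{p-1}$ has the simple eigenvalues $p^{-k}$, $k\ge0$ \cite{minahan}.

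On the circle, write $K=\re^{t\p_\tau^2}$. This operator is compact, so $J$ has a maximizer. We can normalize it as $u=f^p$ with $f=Kf^p>0$. The function $v(s,\tau)=-\p_\tau\ln(\re^{s\p_\tau^2}f^p)$ has zero mean and satisfies
\be
\p_sv=v''-2vv'\,,\qquad v(0)=p\,v(t)\,.
\label{burgers}
\ee
It follows that $\p_s\int v^2=-2\int v'^2\le-2\omega^2\int v^2$, and so $\|v(t)\|_2\le py\,\|v(t)\|_2$. For $T>T_c$ we have $py<1$, so $v=0$. For $T=T_c$, a nonzero $v$ would have to be a pure first harmonic for all $s$, which the term $vv'$ forbids. Thus $f=1$ for $T\ge T_c$. That the constant is a maximizer in this range also follows from Weissler's hypercontractivity theorem \cite{weissler}.

Now let $0<T<T_c$. The constant is no longer a maximizer, because $py>1$ makes it unstable in the direction $\cos\omega\tau$. We use the two-point rearrangement argument of \cite{baernstein}. On functions that are odd about a point $\tau_0$, $K$ acts as the Dirichlet heat kernel of a half circle, which is strictly positive. Replace the odd part of $u$ by its absolute value on that half circle, extended as an odd function. This preserves $\|u\|_{q/p}$, and it increases $J$ unless the odd part already had one sign there. So for a maximizer it has one sign, for every $\tau_0$, and integration against $\sin\omega(\tau-\tau_0)$ determines which. Choosing the origin so that the first Fourier coefficient of $u$ is nonnegative, we find that $u$ is even and nonincreasing on $I=(0,\beta/2)$. The same then holds for $f$.

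For odd periodic $z$, let $\cF z=v(t)$, where $v$ solves the differential equation in (\ref{burgers}) with $v(0)=pz$. Explicitly,
\be
\cF z=-\left(\ln K\re^{-p\int z}\right)'.
\ee
This map is smooth in the norm $\sup_I|z|/\sin\omega\tau$, and by the maximum principle it preserves order on $I$. The function $-f'/f$ is a nonzero fixed point that is nonnegative on $I$. We now show that there is only one such fixed point, and that it is nondegenerate.

Let $\cC$ be the convex set of nonzero smooth odd periodic functions that are concave on $I$. Put ${\cal L}=\p_s-\p_\tau^2+2v\p_\tau$ and $w=-v''$. Then
\be
{\cal L}v=0\,,\qquad {\cal L}w=-6v'w\,,
\ee
and both functions vanish at the ends of $I$. Hence $\cF$ maps $\cC$ into itself. At a fixed point in $\cC$, the strong maximum principle and Hopf's lemma show that $v$ and $w$ are positive in $I$, with nonzero slopes at the ends. The function $Y=v^{2/3}w^{1/3}$ then obeys
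\be
({\cal L}+2v')\,Y=\frac29\,Y\left[\p_\tau\ln\frac wv\right]^2\ge0\,,\qquad Y(0)=p\,Y(t)\,.
\ee
The right side of the differential equation does not vanish identically, since otherwise $v$ would be a pure first harmonic for all $s$. The operator ${\cal L}+2v'$ is the linearization of Eq.~(\ref{burgers}). Using the same two principles again, we get $\cF'\,Y(t)\le\vartheta\,Y(t)$ for some $\vartheta<1$. As $\cF'$ preserves positivity, it is a contraction in the equivalent norm $\sup_I|z|/Y(t)$. Every fixed point in $\cC$ is therefore attracting.

Every orbit in $\cC$ converges to such a fixed point, for three reasons.
\begin{itemize}
\item The orbit is precompact in $C^\infty$, because the kernel of $K$ is smooth and strictly positive.
\item It stays away from zero. Each element of $\cC$ exceeds $\epsilon\sin\omega\tau$ on $I$ for small $\epsilon$, and $\cF(\epsilon\sin\omega\tau)=\epsilon\,py\sin\omega\tau+O(\epsilon^2)\ge\epsilon\sin\omega\tau$.
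\item Its limit points are fixed points, because $J$ is a strict Lyapunov function. Indeed, for any positive $f$ and $\tilde f=Kf^p$, the H\"older and Cauchy--Schwarz inequalities give $J(f^p)\le\|\tilde f\|_q^2/(f^p,Kf^p)\le J(\tilde f^p)$, with equality only if $\tilde f\propto f$.
\end{itemize}
The basins of attraction are open and disjoint, and they cover the connected set $\cC$. So $\cC$ contains exactly one fixed point. Any nonzero nonnegative fixed point lies between $\epsilon\sin\omega\tau$ and $\epsilon^{-1}\sin\omega\tau$ for some $\epsilon>0$. Iterating $\cF$ on these two bounds shows that it is the fixed point in $\cC$. This proves the uniqueness of $f$, and with it the claim (\ref{sharp}).

The same argument locates the spectrum for $0<T<T_c$. The operator $QU=f^{-1}K(f^pU)$ has the eigenvalues $\nu_j$, and $(pQU)'=\cF'U'$ for even $U$. In the even sector, therefore, the constant has $\nu=1$ and all other eigenvalues obey $p\nu_j\le\vartheta$. In the odd sector the kernel is positive on $I$, and $-f'/f$ is a positive eigenfunction with $p\nu=1$. This eigenvalue is thus the largest odd one, and it is simple.

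In summary, at any temperature the operator $B=Ch^{p-1}$ has the eigenvalues $p^{-|k|}\nu_j$, and $1-pB$ has exactly one negative mode, $h$. Its zero modes are the nonzero translation modes $\p_\mu h$ and, only at $T=T_c$, the two functions $h\cos\omega\tau$ and $h\sin\omega\tau$. The determinant on the remaining modes is $\cD$.

For the second step we set $m_s=1$ and make the spatial directions periodic with length $R=\ln n$. At $T=0$ we treat $\tau$ as one more spatial direction. Call this torus $X_R$ and its heat kernel $C_R$. A quantity will be called negligible if it vanishes faster than every power of $n$, and $c$ will denote positive constants independent of $n$. Let $\Phi$ be the Gaussian field with covariance $C_R$. Let $\Lambda\subset X_R$ be the region where all spatial coordinates obey $|x_\mu|\le R/6$, and define
\be
W=\int_{X_R}\Phi^q\,,\qquad W_\Lambda=\int_\Lambda\Phi^q\,.
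\ee
Young's inequality gives $\|\chi\|_r\le c\|\chi\|$ for $2\le r\le\infty$, uniformly in $R$. The derivatives of $W$ are therefore uniformly bounded on bounded sets.

The Fourier modes of $\Phi$ with momentum above $\ln n$ have negligible total variance. By the Minkowski and H\"older inequalities, dropping them changes $(\E|W|^k)^{1/k}$ and $(\E|W_\Lambda|^k)^{1/k}$ by negligible amounts, uniformly for $k\le n$. The remaining field is a standard Gaussian vector $\xi$ for the norm $\|\cdot\|$, in a space of dimension $N=O((\ln n)^{2D})$.

Let $e$ be the unit vector obtained by periodizing, truncating and normalizing $h$. In the critical window we use the static solution $f=1$ to define $h$, $e$, $a$ and $\sigma$. Because $h$ has Gaussian tails in position and momentum, the field equation, the relation $W(e)=\sigma$, and the eigenvalue equations for the modes named above all hold with negligible errors.

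The eigenvalues of the truncated operator $B$ converge in $\ell^1$ to those found above. To see this, note that up to negligible errors they are the eigenvalues of the positive operator with kernel $h^{(p-1)/2}(x)\,C_R(x-x')\,h^{(p-1)/2}(x')$ on a fundamental domain, with $C_R$ truncated. By dominated convergence this operator converges in Hilbert--Schmidt norm, and its trace converges. Thus, on the complement of the negative and zero modes, $1-pB\ge c$ and $\det(1-pB)\to\cD$.

We also need to know that no other configuration competes with $e$. Let $\sigma_R$ be the best constant in Eq.~(\ref{sharp}) on $X_R$, and let $\bar\sigma=\limsup\sigma_R$, which is at least $\lim W(e)=\sigma$. Consider any sequence of tori and unit vectors $\chi_n=C_R^{1/2}u_n$ with $\int|\chi_n|^q\to\bar\sigma$. Since $\int|\chi_n|^q\le\|\chi_n\|_\infty^{q-2}$, we can translate so that $|\chi_n(0)|\ge c$. Regard $u_n$ as a function on $X$ supported in the centered fundamental domain. Along a subsequence, $u_n$ converges weakly in $L^2$ to some $u\neq0$, and $\chi_n\to C^{1/2}u$ pointwise. The Brezis--Lieb lemma \cite{brezis} states that for a bounded, pointwise convergent sequence $\chi_n\to\chi$ in $L^q$, one has $\|\chi_n\|_q^q=\|\chi\|_q^q+\|\chi_n-\chi\|_q^q+o(1)$. It gives
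\be
\bar\sigma\le\sigma\,\|u\|_2^q+\bar\sigma\,\big(1-\|u\|_2^2\big)^{q/2}\,.
\ee
As $q>2$, this forces $\|u\|_2=1$ and $\bar\sigma=\sigma$. The convergence is then strong, and $C^{1/2}u$ is an extremal of Eq.~(\ref{sharp}). In the critical window the same argument applies after rescaling $\tau$ to a fixed circle, and the limit is the problem at $T_c$. We conclude that $\sigma_R\to\sigma$. Moreover, at any fixed distance from the translates of $\pm e$, one has $|W|\le(1-c)\sigma$ on the unit sphere for large $n$.

The third step is the evaluation of $\E W^n$, whose integrand is nonnegative. Near the translates of $\pm e$ we write
\be
\xi=\pm r\,(e+\eta)(\,\cdot-x)\,,\qquad \langle\eta,e\rangle=\langle\eta,\p_\mu e\rangle=0\,.
\ee
Here $x$ ranges over the $n_0$ directions in which $h$ is not constant. Thus $n_0=D$ in the first case of Eq.~(\ref{cases}) and $n_0=d$ in the other two. These coordinates are valid in a tube of fixed radius, because the derivatives of $e$ are bounded and $\langle e,e(\cdot-x)\rangle$ has a strict nondegenerate maximum at $x=0$, uniformly in $n$. The vectors $\p_\mu e$ are orthogonal by parity, so the Jacobian is $r^{N-1}\prod_\mu\|\p_\mu e\|\,[1+O(\|\eta\|)]$. After the integration over $r$, the tube contributes
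\be
\frac{2^m\,\Gamma(m+N/2)}{\pi^{N/2}}\;\sigma^n\,{\cal V}\prod_\mu\|\p_\mu e\|
\int d\eta\;\frac{1+O(\|\eta\|)}{(1+\|\eta\|^2)^{N/2}}\;\re^{n\Psi(\eta)}\,,\qquad
\Psi=\ln\frac{W(e+\eta)}{\sigma\,(1+\|\eta\|^2)^{q/2}}\,,
\label{tube}
\ee
where ${\cal V}$ is the volume over which $x$ ranges. For fixed $T\ne T_c$, Taylor's formula gives, up to negligible terms,
\be
n\Psi=-m\,\langle\eta,(1-pB)\eta\rangle+O(n\varrho^3)\,,\qquad \varrho=\|\eta\|\,.
\label{quad}
\ee

In the critical window we split $\eta=\eta_0+\eta_1$, with $\eta_0$ in the plane of the two soft modes. On that plane $1-pB$ equals $\delta=1-py=\theta/\sqrt\ell+O(1/\ell)$. The term cubic in $\eta_0$ vanishes by invariance under shifts of $\tau$. The term of type $\eta_0^2\eta_1$ involves only the components of $\eta_1$ along $h\cos2\omega\tau$ and $h\sin2\omega\tau$, because $C(h^p\re^{ij\omega\tau})=y^{j^2}h\,\re^{ij\omega\tau}$. It is therefore enough to expand on the configuration $h(1+\epsilon_1\cos\omega\tau+\epsilon_2\cos2\omega\tau)$. At $T_c$ this gives
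\be
\Psi=-\frac{q\,(p^4-p)}4\,\epsilon_2^2+\frac{qp(p-1)}8\,\epsilon_1^2\epsilon_2-\frac{qp(p-1)(p+2)}{64}\,\epsilon_1^4+\dots\,,\qquad\|\eta_0\|^2=\frac p2\,\epsilon_1^2\,.
\ee
The square is completed by shifting $\epsilon_2$ by $\epsilon_1^2/[4(p^2+p+1)]$, which agrees with the second harmonic found in \cite{bck3}. The shift has unit Jacobian. Calling the shifted variable $\zeta=\eta_1+O(\|\eta_0\|^2)$, we obtain
\be
n\Psi=-m\Big[\delta\|\eta_0\|^2+\gamma\|\eta_0\|^4+\langle\zeta,(1-pB)\zeta\rangle\Big]+O\big(n\varrho^{5/2}+n|\delta|\varrho^2\big)\,,
\label{quartic}
\ee
where now $\varrho^2=\|\eta_0\|^4+\|\zeta\|^2$, and
\be
\gamma=\frac{(p-1)(p+1)^3}{8p\,(p^2+p+1)}=\frac m\ell\,c_p\,.
\ee

In both cases $n\Psi\le-cn\varrho^2+O(1)$ in a sufficiently thin tube. Together with the second step, this shows that $|W|^n\le\sigma^n\re^{-cN(\ln n)^2}$ on the unit sphere outside the region
\be
\varrho^2\le N(\ln n)^2/n\,.
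\label{region}
\ee
The radial factor is $\E\|\xi\|^{2m}=2^m\Gamma(m)\,\re^{O(N\ln n)}$. So the exterior of this region contributes a negligible multiple of $2^m\Gamma(m)\sigma^n$. Inside the region, the errors in Eqs.~(\ref{quad}) and (\ref{quartic}) tend to zero, as does $N\|\eta\|^2$, because $N$ grows only like a power of $\ln n$. For the same reason $\Gamma(m+N/2)\sim\Gamma(m)\,m^{N/2}$. The region also carries all but a vanishing fraction of the remaining Gaussian or quartic integral. Hence
\be
\E W^n\sim{\cal V}\;2^m\Gamma(m)\,\sigma^n\sqrt{\frac m\pi}\;\prod_\mu\left(\frac{m\|\p_\mu e\|^2}\pi\right)^{1/2}\frac1{\sqrt{\cD}}\,.
\label{moment}
\ee
In the critical window there is the additional factor
\be
\frac m\pi\int d^2\eta_0\;\re^{-m(\delta\|\eta_0\|^2+\gamma\|\eta_0\|^4)}\sim\sqrt\ell\,F(\theta)\,.
\ee

The fourth step is to show that
\be
P_n\sim\frac{\E W^n}{n!\,q^n\,|X_R|}\,.
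\label{compare}
\ee
By Wick's theorem, $\E W^n$ is the sum of all graphs on $X_R$, connected or not. Write each $C_R$ as a sum over images of $C$; all terms are positive. For a connected graph, the image sums on a spanning tree unfold the integration to $X^{n-1}$. Keeping only the direct image on each of the other lines leaves $|X_R|$ times the infinite volume amplitude. Thus $P_n$ is at most the right side of Eq.~(\ref{compare}).

For the opposite bound we use $W_\Lambda$. Restrict the integral for $\E W_\Lambda^n$ to the region (\ref{region}), with the center $x$ inside $\Lambda$ and at least $R^{3/4}$ from its boundary. Outside $\Lambda$, the translates of $e$ and $\eta_0$ are then negligible. The rest of $\eta$ changes $W$ there by $O(\varrho^q)$, which is $o(1/n)$ because $q\ge3$. Therefore
\be
\E W_\Lambda^n\ge[1-o(1)]\,\frac{|\Lambda|}{|X_R|}\,\E W^n\,.
\label{lower}
\ee
For two points of $\Lambda$ one has $C_R\le(1+O(\re^{-cR^2}))\,C$. So the connected graphs in $\E W_\Lambda^n$ sum to at most $[1+o(1)]\,n!\,q^n|\Lambda|P_n$.

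It remains to bound the disconnected graphs. With $\mu_k=(\E|W_\Lambda|^k)^{1/k}$, their fraction of $\E W_\Lambda^n$ is at most
\be
\sum_{1\le k\le n/2}\binom nk\frac{\mu_k^k\,\mu_{n-k}^{n-k}}{\mu_n^n}\,.
\label{disc}
\ee
The bound $|W_\Lambda(\xi)|\le\sigma_R\|\xi\|^q$ gives $\mu_k\le c(N+k)^{q/2}$ for all $k\le n$. For $k\ge\varepsilon n$, with any fixed $\varepsilon>0$, it gives the sharper estimate $\mu_k\le[1+o(1)]\,\sigma\,(qk/\re)^{q/2}$. By Eqs.~(\ref{moment}) and (\ref{lower}), the latter is an asymptotic equality at $k=n$. For $k\le\varepsilon n$ we use $\mu_{n-k}\le\mu_n$, and the $k$th term of (\ref{disc}) is at most
\be
\left[c\;\frac{N+k}k\left(\frac{N+k}n\right)^{1/2}\right]^k .
\ee
The bracket is $o(1)$ for $k\le N$, and it is less than $1/2$ for $N<k\le\varepsilon n$ if $\varepsilon$ is small. These terms therefore sum to $o(1)$. For $k>\varepsilon n$ the $k$th term is at most $[k^k(n-k)^{n-k}/n^n]^{q/2-1}\re^{o(n)}$, which is exponentially small. This establishes Eq.~(\ref{compare}).

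Finally, $\sigma^n=a^{-\ell}$ and $A=(p-1)a/2q$, so Stirling's formula gives
\be
\frac{2^m\Gamma(m)\sigma^n}{n!\,q^n}\sqrt{\frac m\pi}\sim\frac{\sqrt{p-1}}{2\pi}\,\frac{\Gamma(\ell)}{A^\ell}\,.
\ee
From $\|\p_\mu h\|^2=p\int h^{p-1}(\p_\mu h)^2$ we find that $m\|\p_\mu e\|^2/\pi$ is asymptotic to $M^2\ell/2\pi$ in a spatial direction and to $M_T^2\ell/2\pi$ in the direction $\tau$. The ratio ${\cal V}/|X_R|$ is $1$ when $n_0=D$ and $T$ when $n_0=d$. This completes the derivation of Eq.~(\ref{main}).

We now turn to the consequences. The coefficients $P_n$ are positive, so the Borel transform of the pressure has its nearest singularity on the positive axis, at $A(T)$. The series diverges at every temperature, which settles the question left open in \cite{bck2}. For $T\ge T_c$ we have exactly $A=E_0/T$. The high temperature power law of \cite{bck1} thus gives the exact growth rate all the way down to $T_c$, and its expansion parameter is the ratio of $T$ to the D0-brane mass.

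For $0<T<T_c$, uniqueness, nondegeneracy and the implicit function theorem show that $A$ is analytic. As $T\uparrow T_c$ the profile $f$ tends to $1$, by compactness and the uniqueness at $T_c$. We may then maximize the expansion (\ref{quartic}) on the circle, which gives $\max\Psi\sim q\delta^2/8\gamma$. Since $\sigma\propto A^{-(p-1)/2}$, it follows that
\be
\ln A(T)=\ln\frac{E_0}T-\frac{(\ln p)^2}{c_p}\left(1-\frac T{T_c}\right)^2[1+o(1)]\,,\qquad T\uparrow T_c\,.
\ee
So $\ln A$, the free energy per loop, has exactly one singular temperature, and the transition there is of second order. The power of $\ell$ multiplying $\Gamma(\ell)A^{-\ell}$ drops from $D/2$ to $(D-1)/2$ as soon as $T$ exceeds $T_c$.

The transition has a Hagedorn interpretation. Let $\Gamma_G$ be the lattice of conserved integer flows $j=(j_1,\dots,j_m)$ on the lines of $G$, that is, of Matsubara numbers. Its Gram determinant is the number $\kappa_G$ of spanning trees. Doing the Gaussian integrals over spatial momenta, and then applying Poisson summation, we can write the amplitude of $G$ in two ways:
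\be
\frac{T^{\ell+1}\,\kappa_G^{-d/2}}{(4\pi t)^{d(\ell+1)/2}}\sum_{j\in\Gamma_G}y^{|j|^2}
=\frac{\kappa_G^{-D/2}}{(4\pi t)^{D(\ell+1)/2}}\sum_{j\in\Gamma_G^*}\re^{-|j|^2/4tT^2}\,.
\label{theta}
\ee
Here $|j|^2=\sum_i j_i^2$ and $\Gamma_G^*$ is the dual lattice. The first form shows that
\be
P_n=T^{\ell+1}\sum_{L\ge0}\alpha_{n,L}\,y^L\,,\qquad\alpha_{n,L}\ge0\,,
\ee
where $L=|j|^2$ is the thermal level. By Eq.~(\ref{main}), these power series, suitably normalized, converge for $0<y<1/p$. Their coefficients are nonnegative, so by Vitali's theorem they converge coefficient by coefficient. Hence $\alpha_{n,L}/\alpha_{n,0}\to\rho_L$, with
\be
\sum_{L\ge0}\rho_L\,y^L=\prod_{j\ge1}\ \prod_{k\in\mathbb{N}_0^d}\frac1{1-p^{1-|k|}\,y^{j^2}}\,.
\ee
The only singularity in $|y|<p^{-1/4}$ is a simple pole at $y=1/p$. Therefore $\rho_L\sim{\rm const}\times p^L$. The density of thermal levels grows exponentially, and the sum over levels diverges precisely at $T_c$.

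At finite $n$ this divergence is rounded off by Eq.~(\ref{F}). Positivity of the $\alpha_{n,L}$ bounds the sum over levels at complex $\theta$ by its value at ${\rm Re}\,\theta$. So Vitali's theorem extends the critical window formula to all complex $\theta$. By Hurwitz's theorem, for each of the infinitely many complex zeros $\zeta_*$ of erfc, $P_n$ has a zero at
\be
T^2=T_c^2\left(1+\frac{2\sqrt{c_p}\;\zeta_*+o(1)}{\sqrt\ell\,\ln p}\right).
\ee
These zeros pinch the real temperature axis at $T_c$, as they do in an ordinary phase transition.

Equation (\ref{theta}) also decides the fate of thermal duality at every order. Let $p$ be odd. For $n=1$ the flow lattice is $\mathbb{Z}^{q/2}$, which is self-dual; this is the duality of \cite{bck1}. Suppose that for some $n\ge2$ there were constants $T_*,c>0$ and $w\in\mathbb{R}$ such that
\be
P_n(T_*^2/T)=c\,T^wP_n(T)\quad\mbox{for all }T>0\,.
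\label{dual}
\ee
The limit $T\to\infty$ fixes $w=-\ell-1$. Both sides are then Dirichlet series in $T^2$ with positive coefficients, so their exponents must coincide. Thus the set of squared lengths in all the lattices $\Gamma_G^*$ is proportional to the set of squared lengths in all the $\Gamma_G$. The latter consists of integers, and it contains $1$ because some graphs have self-loops. Every squared dual length would therefore be an integer multiple of the smallest nonzero one.

That smallest value is $1/n$. Indeed, a nonzero dual vector has a nonzero integer product with some cycle of length at most $n$, and a ring of $n$ vertices with the spare legs closed into self-loops attains the bound. For $n\ge3$, take a ring of $n-1$ vertices, attach the last vertex by a double line, and again close the spare legs into self-loops. This graph has a dual vector of squared length $1/(n-1)$. For $n=2$, the graph with four parallel lines has one of squared length $3/4$. Neither is a multiple of $1/n$, so Eq.~(\ref{dual}) is impossible.

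In conclusion, we have found the large-order behavior of the $p$-adic string pressure at all temperatures. For odd $p$, thermal duality and the $p$-dependent temperature $m_s/\sqrt{2\pi\ln p}$ belong to the first order alone. What emerges from the sum over all graphs, for every $p$, is a second order transition of Hagedorn type at the self-dual temperature of string theory, where the first Matsubara mode of the tachyon on the D0-brane becomes a zero mode. Two limitations should be kept in mind. The potential is unbounded below, so our statements concern the perturbative coefficients about $\phi=0$: each $P_n$ is analytic for $T>0$, and the transition appears only as $n\to\infty$. Also, we have used the action without the self-energy counterterms introduced in \cite{bck2}.

\end{document}
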